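\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\lb}{\lambda}
\newcommand{\lS}{\lambda S}
\newcommand{\dS}{\underline{\lambda}S}
\newcommand{\Ax}{\mathcal{A}}
\newcommand{\Ru}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\mem}[2]{\langle #1;#2\rangle}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\run}[1]{\llbracket #1\rrbracket}
\newcommand{\wt}[1]{\lVert #1\rVert}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\CCw}{\mathrm{CC}^{\omega}}

\title{Strong Normalisation from Weak Normalisation in Arithmetic\\ for Dependent Pure Type Systems}
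\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Peano arithmetic proves that weak normalisation implies strong normalisation for every negatable pure type system. This class is given by closure conditions on the rules. It allows types to depend on terms, and contains the calculus of constructions with a non-cumulative hierarchy of universes. The implication itself, the Barendregt--Geuvers--Klop conjecture, was recently established by a reducibility argument, but the general proofs by translation have been confined to systems without essential dependency. We translate a system into its own domain-free version. Each term gets two static copies, which respect conversion and are used in types, and one copy in continuation-passing style, which retains everything that reduction erases. For the calculus of constructions, with or without universes, the longest reduction of a term is bounded by the size of the normal form of its translation.
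\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Translations that keep erased arguments are a standard means of deducing strong normalisation from weak normalisation. Nederpelt and Klop store such arguments in an extended syntax \cite{Ned73,Klo80}. S\o rensen and Xi use continuation-passing style (CPS) to store them inside the given calculus \cite{Sor97,Xi97}. A deduction of this kind is elementary, however strong the calculus may be. It shows that the two normalisation statements have the same logical strength, and it turns normal forms into bounds on reduction lengths.

The Barendregt--Geuvers--Klop conjecture says that every weakly normalising pure type system is strongly normalising \cite[Conjecture~8.1.2]{Geu93}. It was proved in 2026 \cite{OAI26} by a reducibility argument, which works with arbitrary sets of terms. That leaves the question whether the implication can be proved in Peano arithmetic ($\PA$). One cannot answer it by proving the conclusion, since $\PA$ does not prove normalisation even for system~$F$. The known proofs by translation cover classes of \emph{non-dependent} systems \cite{BHS01,Mul23b}, and systems whose dependent rules are irrelevant to normalisation \cite{Mul23a}. How to extend them is asked in the entry for the conjecture in the TLCA list of open problems \cite{TLCA}.

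We give a proof in $\PA$ for all \emph{negatable} systems (Theorem~\ref{thm:main}). The hypothesis is of the kind used by Barthe, Hatcliff and S\o rensen \cite{BHS01}: essentially, the sorts of function types and of their results must be closed under function spaces. Their hypotheses of non-dependency and cleanliness are dropped, and a product need not have the sort of its codomain. The proof also gives an explicit bound on reduction lengths (Theorem~\ref{thm:bound}). We do not obtain an arithmetical proof for arbitrary specifications.

Dependency creates two difficulties. First, a translation that retains erased arguments does not preserve conversion, so it cannot be applied to a term occurring in a type. We therefore translate each term three times. Two copies preserve conversion, and only these occur in types. The third retains the erased material. Second, this material may lie under a binder of any sort, inside an annotation. The system need not allow us to abstract over such a variable in the place where we need it, so we must substitute something for it. We arrange that every translated type has an inhabitant, even when the source type is a variable.

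Section~\ref{sec:pts} introduces the systems. Section~\ref{sec:memory} reduces strong normalisation to a sequence of weak normalisation problems for a calculus with memory. Section~\ref{sec:translations} defines the translations and solves these problems. Section~\ref{sec:normalisation} draws the conclusions, and Section~\ref{sec:remarks} discusses related work and what remains open.

\section{Negatable pure type systems}\label{sec:pts}

\subsection{The systems}\label{subsec:systems}

A \emph{specification} $S$ consists of a set of sorts, a set $\Ax$ of pairs of sorts (the axioms) and a set $\Ru$ of triples of sorts (the rules). The letter $\rho$ always stands for a rule $(s_1,s_2,s_3)$. The terms of the pure type system $\lS$ are
\[
M,N,P,A,B\ ::=\ x\mid s\mid \Pi x{:}A.B\mid \lb x{:}A.M\mid MN ,
\]
and its typing rules are in Figure~\ref{fig:pts}. Reduction is $\beta$-reduction, allowed everywhere, including the domains of abstractions. We write $A\to B$ for a product whose variable does not occur in $B$.

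\begin{figure}[ht]\caption{Typing rules of $\lS$}\label{fig:pts}
\[
\begin{array}{c}
\dfrac{(s,t)\in\Ax}{\vdash s:t}\qquad
\dfrac{\Gamma\vdash A:s}{\Gamma,x{:}A\vdash x:A}\qquad
\dfrac{\Gamma\vdash M:B\quad\Gamma\vdash A:s}{\Gamma,x{:}A\vdash M:B}\\[3ex]
\dfrac{\Gamma\vdash A:s_1\quad\Gamma,x{:}A\vdash B:s_2\quad\rho\in\Ru}{\Gamma\vdash\Pi x{:}A.B:s_3}\qquad
\dfrac{\Gamma,x{:}A\vdash M:B\quad\Gamma\vdash\Pi x{:}A.B:s}{\Gamma\vdash\lb x{:}A.M:\Pi x{:}A.B}\\[3ex]
\dfrac{\Gamma\vdash M:\Pi x{:}A.B\quad\Gamma\vdash N:A}{\Gamma\vdash MN:B[N/x]}\qquad
\dfrac{\Gamma\vdash M:A\quad\Gamma\vdash B:s\quad A=_\beta B}{\Gamma\vdash M:B}
\end{array}
\]
\end{figure}

A term $A$ is \emph{sorted} in $\Gamma$ if $\Gamma\vdash A:s$ for some $s$. A \emph{top sort} is a sort $s$ with no axiom $(s,t)$. The system is \emph{weakly normalising} if every typable term has a normal form. It is \emph{strongly normalising} if, for every typable term, there is a bound on the lengths of its reduction sequences. The specification is \emph{functional} if the last component of an axiom or rule is determined by the others.

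We use the basic metatheory freely \cite[Section~5.2]{Bar92}: confluence, thinning, substitution, generation, subject reduction (also in contexts), and correctness of types, which says that the type in a derivable judgement is sorted or is a top sort. In a functional system, types are unique up to conversion. Hence convertible sorted terms have the same sort, and none of them is convertible to a top sort. All these facts are proved by induction on finite syntactic objects, and so are theorems of $\PA$.

A sort $s$ is \emph{negatable} if $(s,s,s)\in\Ru$. The specification is \emph{negatable} if it is functional and the following hold.
\begin{itemize}
\item[(N1)] For every rule $(s_1,s_2,s_3)$, the sorts $s_2$ and $s_3$ are negatable and $(s_1,s_3,s_3)$ is a rule.
\item[(N2)] If $t$ is not negatable, there is at most one axiom of the form $(u,t)$.
\end{itemize}
The simply-typed calculus, systems $F$ and $F^\omega$, higher-order logic and the calculus of constructions are negatable. So is the calculus of constructions with non-cumulative universes, here called $\CCw$. It has axioms $(*,\Box_1)$ and $(\Box_i,\Box_{i+1})$, and rules
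\[
(s,*,*),\qquad(*,\Box_j,\Box_j),\qquad(\Box_i,\Box_j,\Box_{\max(i,j)}),
\]
for all sorts $s$ and all $i,j\geq1$.

From now on $S$ is finite and negatable. Finiteness is no restriction. A derivation uses finitely many sorts, axioms and rules. Adding the rules required by (N1), and the rule $(s,s,s)$ for each negatable sort that occurs, gives a finite negatable subsystem.

We also assume that every sort $s$ is inhabited, that is, $\Gamma\vdash A:s$ for some $\Gamma$ and $A$. Other sorts occur in no axiom, and the rules mentioning them cannot be used. Deleting them preserves (N1) and (N2).

\subsection{The domain-free system}

The target of our translations is the domain-free system $\dS$ \cite{BS00}. Its abstractions have the form $\lb x.M$, and its typing rules are otherwise those of Figure~\ref{fig:pts}. It has the metatheory listed above, except for uniqueness of types. Deleting the domains of abstractions is a map $e$ from $\lS$ to $\dS$. It preserves typing, conversion and normality.

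The next proposition is essentially the decoration result of Barthe and S\o rensen \cite{BS00}. We include a proof, to show that only weak normalisation and arithmetic are needed.

\begin{prop}\label{prop:df}
If $\lS$ is weakly normalising, then every term typable in $\dS$ has a normal form.
\end{prop}

\begin{proof}
(a) Let $\Gamma\vdash M:A$ and $\Gamma\vdash N:B$, with $M,N$ normal and $e(M)=e(N)$. Suppose that $M$ is not an abstraction, or that $A=_\beta B$. We show $M=N$ by induction on $M$. Variables and sorts are immediate. The two components of a product are sorted, hence are not abstractions, and the induction hypothesis applies to them. In a normal application the function part is not an abstraction. So the two function parts are equal, the arguments have convertible types, and the arguments are equal. For abstractions, $A=_\beta B$ implies that the domains are convertible, hence equal, and that the bodies have convertible types.

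(b) Let each of $A,B$ be sorted in $\Gamma$ or a top sort, and let $e(A)=_\beta e(B)$. Their normal forms have the same image under $e$, by confluence. These normal forms are equal, trivially if one is a sort and by (a) otherwise. So $A=_\beta B$.

(c) We show, by induction on a derivation of $\Gamma\vdash M:A$ in $\dS$, that for every valid context $\Gamma'$ with $e(\Gamma')=\Gamma$ there is a derivable $\Gamma'\vdash M':A'$ with $e(M')=M$ and $e(A')=A$. The first four rules are immediate. For an abstraction, first lift the product to $\Pi x{:}A'.B'$, then lift the body in $\Gamma',x{:}A'$, and convert its type to $B'$ by (b). For an application, lift both premises and convert the type of the argument by (b). The conversion rule follows from (b).

A valid $\Gamma'$ exists, by applying (c) to the declarations of $\Gamma$ in turn. Thus $M=e(M')$ for a typable $M'$, and $e$ maps the normal form of $M'$ to a normal form of $M$.
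\end{proof}

\subsection{Labels and components}

A typable term of $\lS$ is \emph{labelled} as follows. A variable carries the sort of its declared type. A product carries the rule that forms it. An abstraction, or an application, carries the rule that forms the product type of the function concerned.

Labels are unique, since the function type is unique up to conversion and convertible sorted products have a common reduct. By the substitution lemma and subject reduction, labelling commutes with well-typed substitution and with reduction. The abstraction and the application in a typable redex have the same label. We usually leave labels implicit.

The \emph{sort} $\sigma(M)$ of a labelled term is read off its root. For a variable it is the label, for an abstraction it is $s_3$, and for an application it is $s_2$. For a product labelled $\rho$, or a sort $u$ with $(u,s_3)\in\Ax$, it is the $t$ with $(s_3,t)\in\Ax$, and it is undefined if $s_3$ is a top sort. If $\Gamma\vdash M:A$, then $\sigma(M)$ is the sort of $A$, or is undefined when $A$ is a top sort.

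A labelled term, typable or not, is \emph{well-sorted} if, at each node labelled by a rule $\rho$:
\begin{itemize}
\item a variable bound there has sort $s_1$;
\item if the node is an abstraction, its body has sort $s_2$;
\item if the node is an application $PN$, then $\sigma(P)=s_3$ and $\sigma(N)=s_1$.
\end{itemize}
Typable terms are well-sorted.

Let $\preceq$ be the least preorder on sorts such that
\[
s_1\preceq s_2\preceq s_3\preceq s_2\qquad\text{for every rule }\rho .
\]
Its equivalence classes are the \emph{components}. A rule is \emph{a rule of} the component $\CC$ if $s_3\in\CC$, or equivalently $s_2\in\CC$. If $\CC$ has a rule, then each sort in $\CC$ is the second or third entry of some rule, and so is negatable.

\section{Reduction with memory}\label{sec:memory}

Following Klop \cite{Klo80}, we extend labelled terms by a constructor $\mem PQ$, read ``$P$ with $Q$ in memory''. We put $\sigma(\mem PQ)=\sigma(P)$. The term $|M|$ results from $M$ by replacing every $\mem PQ$ by $P$, and $m(M)$ is the number of memory constructors in $M$. There are two reduction rules, applicable in any position:
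\[
\begin{array}{lrcl}
(\beta_m)&(\lb x{:}A.P)\,N&\longrightarrow&\mem{\mem{P[N/x]}{A}}{N},\\
(\pi)&\mem PQ\,N&\longrightarrow&\mem{PN}{Q}.
\end{array}
\]
In $(\beta_m)$ the abstraction and the application must have the same label. In $(\pi)$ the application keeps its label. The rules form an orthogonal system, so reduction is confluent \cite{Klo80}. The usual proof by parallel reduction is arithmetical. Reduction preserves sorts and well-sortedness.

A memory term $M$ is \emph{legal} in a context $\Gamma$ of $\lS$ if $|M|$ is typable in $\Gamma$ and correctly labelled, and the immediate subterms of $M$ are legal. Here the body of a binder with domain $A$ is considered in $\Gamma,x{:}|A|$, and the other subterms in $\Gamma$. Legal terms are well-sorted.

A redex is a \emph{$\CC$-redex} if its application is labelled by a rule of $\CC$. The notions of $\CC$-step and $\CC$-normal form are defined accordingly.

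\begin{lem}\label{lem:memory}\leavevmode
\begin{enumerate}
\item Reduction preserves legality.
\item If a typable term $M$ of $\lS$ reduces by $(\beta_m)$ and $(\pi)$ to a normal form $R$, then every $\beta$-reduction sequence from $M$ has length at most $m(R)/2$.
\item Let $\DD\not\preceq\CC$ be components. If a well-sorted term has no $\DD$-redex, then neither has any term obtained from it by a $\CC$-step.
\end{enumerate}
\end{lem}

\begin{proof}
1. By induction on terms, legality is preserved by thinning, by reduction in the context, and by substituting a legal $N$ for a variable whose type is a type of $|N|$. So the contractum of a legal redex is legal. A step changes the image under $|\cdot|$ of each enclosing subterm by at most one $\beta$-step, and subject reduction gives the claim.

2. Let $M_1$ be legal. A $\beta$-redex of $|M_1|$ comes from an application in $M_1$ whose function part is an abstraction, with the same label, under some memory constructors. So a $\beta$-step from $|M_1|$ lifts to some $\pi$-steps followed by one $\beta_m$-step. No step decreases $m$, and a $\beta_m$-step increases it by at least $2$. A $\beta$-sequence of length $n$ from $M$ therefore lifts to a reduction from $M$ to some $M'$ with $m(M')\geq2n$. By confluence $M'$ reduces to $R$, so $m(R)\geq2n$.

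3. Each application in the reduct that is labelled by a rule of $\DD$ is a copy of one in the original term, and its function part has a sort in $\DD$. The root of that function part changes only if it is the contracted redex or the substituted variable. The former has its sort in $\CC$, and the latter has a sort $s_1\preceq\CC$. Both cases are excluded.
\end{proof}

It thus suffices to find $\CC$-normal forms of legal terms, for one component at a time, starting with the greatest components.

\section{The translations}\label{sec:translations}

All translations go into $\dS$. Since every sort is inhabited, we can fix a context $\Delta$ of $\dS$ and terms $O_s$ with $\Delta\vdash O_s:s$. They serve as answer types. We extend $\Delta$ by the variables
\[
\begin{array}{ll}
o_s:O_s&\text{for each sort }s,\\
j_s:O_s\to O_s\to O_s&\text{for each negatable }s,\\
g_\rho:O_{s_1}\to O_{s_2}&\text{for each rule }\rho,\\
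g'_\rho:(O_{s_1}\to O_{s_2})\to O_{s_3}&\text{for each rule }\rho,\\
g''_\rho:O_{s_3}\to O_{s_1}\to O_{s_2}&\text{for each rule }\rho.
\end{array}
\]
The last two types are sorted because $s_3$ is negatable. Each source variable $x$ has three target variables $x_0,x_1,x_2$. The variables $y,k,f,v$ are always fresh.

\subsection{Static translations}\label{subsec:static}

We define two translations $M^0$ and $M^1$ of labelled terms without memory, together with two translations of types. The \emph{static type} $A^\circ$ is the type of both $M^0$ and $M^1$, when $M$ has type $A$. The \emph{dynamic type} $A^\bullet$ will be the type of the CPS translation. Static types are computed by $(\cdot)^0$, and dynamic types by $(\cdot)^1$.

Call a sort $s$ \emph{guarded} if there is an axiom $(s,t)$ with $t$ negatable. Put
\[
\up_sZ=\lb y.Z,\qquad \dn_sZ=Z\,O_s
\]
if $s$ is guarded, and $\up_sZ=\dn_sZ=Z$ otherwise. Thus $\dn_s\up_sZ$ reduces to $Z$. For a non-negatable sort $t$, let $U_t$ be the unique $u$ with $(u,t)\in\Ax$ if there is one, and $O_t$ otherwise.

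The definitions are in Figure~\ref{fig:static}. There $A$ is a type of sort $s$, and $i\in\{0,1\}$. In the clauses for products, the sorts of $A$ and $B$ are given by the label $\rho$.

\begin{figure}[ht]\caption{Static translations and translated types}\label{fig:static}
\[
\begin{array}{c}
\begin{array}{rcl}
x^i&=&x_i\\
u^i&=&\up_s u\qquad\text{where }(u,s)\in\Ax\\
(\lb x{:}A.P)^i&=&\lb y\,x_0\,x_1.P^i\\
(PN)^i&=&P^i\,D\,N^0\,N^1\qquad\text{where }D=\lb x_0\,x_1\,y.y\\
(\Pi x{:}A.B)^0&=&\up_{s_3}(\Pi x_0{:}A^\circ.\Pi x_1{:}A^\circ.B^\circ)\\
(\Pi x{:}A.B)^1&=&\up_{s_3}(\Pi x_0{:}A^\circ.\Pi x_1{:}A^\circ.\Pi x_2{:}A^\bullet.B^\bullet)
\end{array}\\[11ex]
\begin{array}{c|c|c}
&s\text{ negatable}&s\text{ not negatable}\\\hline
A^\circ&\dn_sA^0\to\dn_sA^0&U_s\\
A^\bullet&(\dn_sA^1\to O_s)\to O_s&O_s
\end{array}
\end{array}
\]
\end{figure}

Each translated type has an inhabitant that depends only on its sort. For negatable $s$ put $p_s=\lb y.y$ and $a_s=\lb k.o_s$. For non-negatable $s$ put $a_s=o_s$, and let $p_s$ be $O_u$ if there is an axiom $(u,s)$, and $o_s$ otherwise.

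The context $\Gamma^\circ$ replaces each declaration $x{:}A$ of $\Gamma$ by $x_0{:}A^\circ,x_1{:}A^\circ$. The context $\Gamma^\bullet$ adds $x_2{:}A^\bullet$ after these two.

\begin{lem}\label{lem:static}\leavevmode
\begin{enumerate}
\item $(M[N/x])^i=M^i[N^0/x_0,N^1/x_1]$, and likewise for $A^\circ$ and $A^\bullet$.
\item If $A$ and $B$ are sorted in $\Gamma$ and $A=_\beta B$, then $A^\circ=_\beta B^\circ$ and $A^\bullet=_\beta B^\bullet$.
\item Let $\Gamma\vdash M:A$. If $A$ is sorted, then $\Delta,\Gamma^\circ\vdash M^i:A^\circ$. If $A$ is a top sort, then $\Delta,\Gamma^\circ\vdash M^i:A$.
\item Let $\Gamma\vdash A:s$. In $\Delta,\Gamma^\circ$, the terms $\dn_sA^i$, $A^\circ$ and $A^\bullet$ have type $s$, and we have $p_s:A^\circ$ and $a_s:A^\bullet$.
\end{enumerate}
\end{lem}

\begin{proof}
1. By simultaneous induction on $M$ and $A$.

2. By item 1, the translation $(\lb y\,x_0\,x_1.P^i)\,D\,N^0\,N^1$ of a redex reduces to $(P[N/x])^i$. So a labelled $\beta$-step is translated to zero or more $\beta$-steps. The terms $A$ and $B$ have the same sort and a common reduct, and the claim follows.

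3 and 4. We begin with two observations on sorts. Suppose $(s,t)\in\Ax$. If $t$ is negatable, then $s^\circ$ is sorted and reduces to $s\to s$. Otherwise $s^\circ=U_t=s$. Hence:
\begin{itemize}
\item[(i)] If $Z$ has type $s$ in an extension of $\Delta$, then $\up_sZ$ has type $s^\circ$, or type $s$ when $s$ is a top sort.
\item[(ii)] If item 3 holds for a judgement $\Gamma\vdash A:s$, then $\dn_sA^i$ has type $s$. The rest of item 4 follows for that judgement, using the rule $(s,s,s)$ when $s$ is negatable.
\end{itemize}
It remains to prove item 3, by induction on the derivation. Axioms follow from (i). The variable and weakening rules follow from (ii), and the conversion rule from (ii) and item~2.

Case product. By (ii), $A^\circ$ and $A^\bullet$ have sort $s_1$, and $B^\circ$ and $B^\bullet$ have sort $s_2$. In each of the two clauses the innermost product is formed by $\rho$, and the others by $(s_1,s_3,s_3)$, which is a rule by (N1). Conclude by (i).

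In the two remaining cases, put $Z=\Pi x_0{:}A^\circ.\Pi x_1{:}A^\circ.B^\circ$. Since $s_3$ is negatable, $(\Pi x{:}A.B)^\circ$ reduces to $Z\to Z$.

Case abstraction. The type $(\Pi x{:}A.B)^\circ$ is sorted by (ii). By subject reduction and generation, so are $Z\to Z$ and the products in it. The induction hypothesis gives $P^i:B^\circ$. Thus $\lb y\,x_0\,x_1.P^i$ has type $Z\to Z$, and we convert.

Case application. By the induction hypothesis, correctness of types and subject reduction, $P^i$ has type $Z\to Z$, and this type is sorted. Since $s_2$ is negatable, $B^\circ=\dn_{s_2}B^0\to\dn_{s_2}B^0$, so $D$ has type $Z$. Both $N^0$ and $N^1$ have type $A^\circ$. Therefore $P^i\,D\,N^0\,N^1$ has type $B^\circ[N^0/x_0,N^1/x_1]$, which is $(B[N/x])^\circ$ by item 1.
\end{proof}

\begin{rem}
A static type has the form $Z\to Z$ in order to be inhabited when $Z$ is a variable. To use a term of this type one must supply an element of $Z$. This is needed only when the term is used as a function or as a type, and then $D$ or $O_s$ is available. So the inhabitants come without any loss of conversion.
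\end{rem}

\subsection{CPS translation}\label{subsec:cps}

Fix a component $\CC$ that has a rule, and a sort $c\in\CC$. Recall that all sorts in $\CC$ are negatable.

The contexts $g_\rho[\;]$, $g'_\rho(\lb y.[\;])$ and $g''_\rho[\;]\,o_{s_1}$ turn a term of type $O_{s_1}$, $O_{s_2}$, $O_{s_3}$, respectively, into one of type $O_{s_2}$, $O_{s_3}$, $O_{s_2}$. A \emph{coercion} is a composite, possibly empty, of such contexts. By the definition of $\preceq$, there is a coercion from $O_s$ to $O_t$ for all $s,t\in\CC$.

Figure~\ref{fig:cps} defines the translation $\ov M$ of a memory term. It uses the abbreviations
\[
\run M=\ov M\,(\lb v.o),\qquad
\run M_x=\run M[p_s/x_0,\,p_s/x_1,\,a_s/x_2]\quad\text{where }s=\sigma(x).
\]
In each clause for $\ov M$, the symbols $j$ and $o$ have the subscript $\sigma(M)$ if this sort is in $\CC$, and $c$ otherwise. The same holds for $o$ in $\run M$. A coercion is inserted wherever a term of one answer type is used at another.

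\begin{figure}[ht]\caption{CPS translation for the component $\CC$}\label{fig:cps}
\[
\begin{array}{rcl}
\ov x&=&x_2\ \text{ if }\sigma(x)\in\CC,\qquad \lb k.o\ \text{ otherwise}\\
\ov u&=&\lb k.o\qquad\text{for a sort }u\\
\ov{\mem PQ}&=&\lb k.\,j\,\run Q\,(\ov P\,k)\\
\ov{\Pi x{:}A.P}&=&\lb k.\,j\,\run A\,\run P_x\\[1.5ex]
\multicolumn{3}{l}{\text{If the label $\rho$ is a rule of $\CC$:}}\\[.5ex]
\ov{\lb x{:}A.P}&=&\lb k.\,j\,\run A\,\bigl(j\,\run P_x\,(k\,(\lb x_0\,x_1\,x_2.\ov P))\bigr)\\
\ov{PN}&=&\lb k.\,j\,\run N\,\bigl(\ov P\,(\lb f.\,f\,|N|^0\,|N|^1\,N'\,k)\bigr)\\
&&\text{where $N'=\ov N$ if $s_1\in\CC$, and $N'=a_{s_1}$ otherwise}\\[1.5ex]
\multicolumn{3}{l}{\text{If it is not:}}\\[.5ex]
\ov{\lb x{:}A.P}&=&\lb k.\,j\,\run A\,\run P_x\\
\ov{PN}&=&\lb k.\,j\,\run P\,\run N
\end{array}
\]
\end{figure}

For the rules of $\CC$ this is the call-by-name translation of Plotkin \cite{Plo75}, with two additions. A function receives the static copies of its argument. And before the computation continues, the subterms that it might discard are run separately and stored under $j$. All other abstractions and applications are treated as inert.

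\begin{lem}[Type soundness]\label{lem:cps-typing}
Let $M$ be legal in $\Gamma$, with $\Gamma\vdash|M|:A$. In $\Delta,\Gamma^\bullet$, the term $\ov M$ has type $A^\bullet$ if $\sigma(M)\in\CC$, and type $(O_c\to O_c)\to O_c$ otherwise. In particular, $\run M$ is typable in $\dS$.
\end{lem}

\begin{proof}
By induction on $M$. By Lemma~\ref{lem:static}.2, the choice of $A$ does not matter. The claimed type always has the form $(Z\to O_s)\to O_s$, with $Z:s$ and $s\in\CC$. So the induction hypothesis for a subterm $Q$ gives $\run Q$ an answer type with subscript in $\CC$. If $Q$ is the body of a binder for $x$, then $\run Q_x$ has the same answer type in $\Delta,\Gamma^\bullet$, by Lemma~\ref{lem:static}.4 and the substitution lemma. This settles all clauses in which $k$ is not used. The clauses for $x_2$ and for $\mem PQ$ are immediate.

Now let $\rho$ be a rule of $\CC$, so that $s_2,s_3\in\CC$. Let $\Pi x{:}A.B$ be the product type concerned, and put
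\[
Z=\Pi x_0{:}A^\circ.\Pi x_1{:}A^\circ.\Pi x_2{:}A^\bullet.B^\bullet .
\]
Then $(\Pi x{:}A.B)^\bullet$ is sorted and reduces to $(Z\to O_{s_3})\to O_{s_3}$.

Case abstraction. The induction hypothesis gives $\ov P:B^\bullet$. So $\lb x_0\,x_1\,x_2.\ov P$ has type $Z$, and $k:Z\to O_{s_3}$ can be applied to it.

Case application. The terms $|N|^0$ and $|N|^1$ have type $A^\circ$ by Lemma~\ref{lem:static}.3. The term $N'$ has type $A^\bullet$, by the induction hypothesis or by Lemma~\ref{lem:static}.4. Since $x_2$ is not free in $B^\bullet$, for $f:Z$ we get
\[
f\,|N|^0\,|N|^1\,N'\ :\ B^\bullet[|N|^0/x_0,|N|^1/x_1]\ =\ (B[|N|/x])^\bullet .
\]
This is the type claimed for $\ov{PN}$, so the term can be applied to $k$, with a result of type $O_{s_2}$. We coerce this result to $O_{s_3}$, abstract over $f$, apply $\ov P$, and coerce back to $O_{s_2}$.
\end{proof}

\subsection{Reflection of normal forms}\label{subsec:reflection}

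We show that $M$ has a $\CC$-normal form whenever $\run M$ has a normal form. Types play no part in this subsection.

The \emph{weight} $\wt T$ of a domain-free term is the number of occurrences of the variables $j_s$ in its normal form, and is $\infty$ if there is no normal form. By confluence, convertible terms have equal weights. Moreover, for every coercion $\kappa$,
\[
\wt{\kappa[T]}=\wt T,\qquad\qquad\wt{j\,T\,U}=1+\wt T+\wt U .
\]

The static arguments in Figure~\ref{fig:cps} are there only for the sake of typing, and it is convenient to let them be arbitrary. Let $\Xi$ be a set of source variables with sorts in $\CC$, and choose bound variables outside $\Xi$. The set $R_\Xi(M)$ of \emph{realisers} of $M$ is defined by recursion on $M$.

A variable $x\in\Xi$ has $x_2$ as its only realiser. Any other variable, and any sort, is realised by every term. For compound terms, the realisers are given by the clauses of Figure~\ref{fig:cps}, read as follows.
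\begin{itemize}
\item $\ov P$ and $\ov N$ stand for members of $R_\Xi(P)$ and $R_\Xi(N)$. The exception is $\ov P$ under $\lb x_0\,x_1\,x_2$ when $s_1\in\CC$, which stands for a member of $R_{\Xi\cup\{x\}}(P)$.
\item $\run Q$ and $\run Q_x$ stand for terms $TK$ with $T\in R_\Xi(Q)$ and $K$ arbitrary.
\item $|N|^0$, $|N|^1$ and $a_{s_1}$ stand for arbitrary terms. The coercions and the subscripts of $j$ are arbitrary.
\end{itemize}

\begin{lem}\label{lem:realisers}\leavevmode
\begin{enumerate}
\item $R_\Xi(M)$ is closed under substitution for any variable that is not declared in $\Delta$ and is not of the form $x_2$ with $x\in\Xi$.
\item $\ov M\in R_\Xi(M)$.
\item If $x\notin\Xi$, $T\in R_{\Xi\cup\{x\}}(P)$ and $U\in R_\Xi(N)$, then $T[U/x_2]\in R_\Xi(P[N/x])$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Such a variable can occur free only in the arbitrary parts of a realiser.

2. By induction on $M$, using item 1 for the substitutions in $\run P_x$.

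3. By induction on $P$. For $P=x$ we have $T=x_2$. The other variables and the sorts are immediate. For compound $P$ the same clause applies before and after the substitution, because labels do not change. Under a binder we use $R_\Xi(N)\subseteq R_{\Xi\cup\{z\}}(N)$ for $z$ not free in $N$.
\end{proof}

Consider a term $MN_1\cdots N_r$ whose $r$ displayed applications are labelled by rules $\rho_1,\dots,\rho_r$ of $\CC$. A \emph{continuation} for $N_1,\dots,N_r$ is any term if $r=0$. If $r>0$, it is a term
\[
\lb f.\,\kappa[f\,V_0\,V_1\,U\,K'],
\]
where $\kappa$ is a coercion, $K'$ is a continuation for $N_2,\dots,N_r$, and $U\in R_\emptyset(N_1)$ if the first entry of $\rho_1$ is in $\CC$. There is no other condition on $V_0,V_1,U$. Continuations are also closed under substitution for variables not declared in $\Delta$.

\begin{thm}[Reflection]\label{thm:reflection}
Let $W=MN_1\cdots N_r$ be as above and well-sorted, and let each $N_l$ have a $\CC$-normal form $R_l$. Let $T\in R_\emptyset(M)$, and let $K$ be a continuation for $N_1,\dots,N_r$. If $n=\wt{TK}$ is finite, then $W$ has a $\CC$-normal form $R$. If, in addition, the first entry of every rule of $\CC$ is in $\CC$, then $R$ can be chosen with
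\[
m(R)\ \leq\ n+\Sigma,\qquad\text{where }\Sigma=m(R_1)+\dots+m(R_r).
\]
\end{thm}

\begin{proof}
By induction on $n$, with a case analysis on $M$. The estimates of $m$ below are made under the additional hypothesis. Reducing $TK$ substitutes terms for the variables $k,f,x_0,x_1$. By Lemma~\ref{lem:realisers}.1, realisers and continuations remain such, and we use this silently.

When a subterm $Q$ of $M$ is stored under $j$ as $\run Q$ or $\run Q_x$, let $n_Q$ be the weight of the stored term after these substitutions. Then $n_Q<n$. The induction hypothesis with $r=0$ gives a $\CC$-normal form $R_Q$ of $Q$, with $m(R_Q)\leq n_Q$.

Case $M$ is a variable or a sort. Take $R=MR_1\cdots R_r$.

Case $M$ is a product, or an abstraction or application whose label is not a rule of $\CC$. Both immediate subterms are stored, and $n$ exceeds the sum of their weights. Replace them by their $\CC$-normal forms, and each $N_l$ by $R_l$. The result is $\CC$-normal and satisfies the estimate.

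Case $M=\mem PQ$. Here $n=1+n_Q+n'$, where $n'=\wt{T'K}$ for some $T'\in R_\emptyset(P)$. The induction hypothesis gives a $\CC$-normal form $R'$ of $PN_1\cdots N_r$, with $m(R')\leq n'+\Sigma$. By $\pi$-steps, $W$ reduces to $\mem{PN_1\cdots N_r}{Q}$. Take $R=\mem{R'}{R_Q}$.

Case $M=PN$, labelled by a rule of $\CC$. Here $n=1+n_N+n'$, where $n'=\wt{T'K'}$ for some $T'\in R_\emptyset(P)$ and some continuation $K'$ for $N,N_1,\dots,N_r$. Since $N$ has the $\CC$-normal form $R_N$, the induction hypothesis applies to $P$ with these $r+1$ arguments. It gives a $\CC$-normal form $R$ of $W$, with $m(R)\leq n'+n_N+\Sigma$.

Case $M=\lb x{:}A.P$, labelled by a rule $\rho$ of $\CC$. Here
\[
n=2+n_A+n_P+n',\qquad n'=\wt{K\,(\lb x_0\,x_1\,x_2.T')},
\]
where $T'$ is in $R_{\{x\}}(P)$ if $s_1\in\CC$, and in $R_\emptyset(P)$ otherwise. If $r=0$ or $\rho_1\neq\rho$, take $R=(\lb x{:}R_A.R_P)R_1\cdots R_r$.

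Otherwise, choose $x$ not free in any $N_l$. One $\beta_m$-step and some $\pi$-steps reduce $W$ to
\[
\mem{\mem{W'}{A}}{N_1},\qquad\text{where }W'=P[N_1/x]\,N_2\cdots N_r .
\]
It suffices to find a $\CC$-normal form $R'$ of $W'$, for then we take $R=\mem{\mem{R'}{R_A}}{R_1}$. By the form of $K$,
\[
n'=\wt{T''K'},\qquad T''=T'[V_0/x_0,V_1/x_1][U/x_2],
\]
where $K'$ is a continuation for $N_2,\dots,N_r$.

Sub-case $s_1\in\CC$. Then $U\in R_\emptyset(N_1)$, so $T''\in R_\emptyset(P[N_1/x])$ by Lemma~\ref{lem:realisers}.3. The induction hypothesis gives $R'$, with $m(R')\leq n'+\Sigma-m(R_1)$. Hence $m(R)\leq2+n_A+n'+\Sigma\leq n+\Sigma$.

Sub-case $s_1\notin\CC$. This does not arise under the additional hypothesis. By Lemma~\ref{lem:realisers}.1 we have $T''\in R_\emptyset(P)$. The term $PN_2\cdots N_r$ need not be typable, but it is well-sorted, so the induction hypothesis gives it a $\CC$-normal form $R''$. Therefore $W'$ reduces by $\CC$-steps to $R'=R''[R_1/x]$. Since $R''$ is well-sorted and $\sigma(x)\notin\CC$, the variable $x$ is never the function part of an application labelled by a rule of $\CC$. The substitution thus creates no $\CC$-redex, and $R'$ is $\CC$-normal.
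\end{proof}

\begin{cor}\label{cor:stage}
If $\lS$ is weakly normalising, then every legal memory term has a $\CC$-normal form.
\end{cor}

\begin{proof}
Let $M$ be legal. By Lemma~\ref{lem:cps-typing} and Proposition~\ref{prop:df}, the term $\run M=\ov M\,(\lb v.o)$ has finite weight. By Lemma~\ref{lem:realisers}.2, Theorem~\ref{thm:reflection} applies with $r=0$.
\end{proof}

\section{Strong normalisation}\label{sec:normalisation}

\begin{thm}\label{thm:main}
$\PA$ proves: for every finite negatable specification $S$, if $\lS$ is weakly normalising, then $\lS$ is strongly normalising.
\end{thm}

\begin{proof}
List the components that have rules as $\CC_1,\dots,\CC_q$, so that $\CC_i\not\preceq\CC_l$ whenever $i<l$. Let $M_0$ be a typable term, with its labels. For $l=1,\dots,q$, let $M_l$ be a $\CC_l$-normal form of $M_{l-1}$. It exists by Corollary~\ref{cor:stage}, and is legal by Lemma~\ref{lem:memory}.1. By Lemma~\ref{lem:memory}.3, $M_l$ has no $\CC_i$-redex for $i\leq l$. So $M_q$ is normal. By Lemma~\ref{lem:memory}.2, no $\beta$-reduction sequence from $M_0$ is longer than $m(M_q)/2$.

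It remains to see that this is a proof in $\PA$. Terms, derivations, finite reduction sequences and the context $\Delta$ are finite objects. The translations are defined by structural recursion, and membership in $R_\Xi(M)$ is a decidable relation for finite $\Xi$. The statement $\wt T=n$ is $\Sigma^0_1$. Every induction above is on a natural number, a term or a derivation, and proves a statement that quantifies only over finite objects. Each is therefore an instance of the induction scheme of $\PA$. The same holds for the cited metatheory.
\end{proof}

By the reduction to finite subsystems in Section~\ref{subsec:systems}, the theorem covers every arithmetically defined specification that $\PA$ proves to be negatable.

\begin{cor}
$\PA$ proves that $\CCw$ is weakly normalising if and only if it is strongly normalising.
\end{cor}

When the system has enough dependent rules, a single translation suffices. The resulting bound concerns one term at a time, and does not assume that the system normalises.

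\begin{thm}[Length of reductions]\label{thm:bound}
Let $S$ be finite and negatable, with at least one rule, and suppose that all sorts occurring in its rules lie in one component $\CC$. Let $M$ be typable in $\lS$. Then $\run M$ is typable in $\dS$, and every $\beta$-reduction sequence from $M$ has length at most $\frac12\wt{\run M}$.
\end{thm}

\begin{proof}
Typability is Lemma~\ref{lem:cps-typing}. Suppose that the weight is finite. Theorem~\ref{thm:reflection}, with $r=0$, gives a $\CC$-normal form $R$ of $M$ with $m(R)\leq\wt{\run M}$. Every rule is a rule of $\CC$, so $R$ is normal. Apply Lemma~\ref{lem:memory}.2.
\end{proof}

In $\CCw$ the rules $(\Box_i,*,*)$ and $(*,\Box_i,\Box_i)$ put all sorts in one component. This remains true of the restriction to $*,\Box_1,\dots,\Box_n$. The calculus of constructions is the case $n=1$.

\begin{cor}
In the calculus of constructions and in $\CCw$, no reduction sequence from a typable term $M$ is longer than the size of the normal form of $\run M$. The term $\run M$ is obtained from the labelled term $M$ by structural recursion, and is typable in the domain-free version of the same system.
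\end{cor}

\section{Further remarks}\label{sec:remarks}

\textbf{Contributions.} For negatable systems, the implication from weak to strong normalisation is a theorem of first-order arithmetic, however types depend on terms. Consequently, any theory containing $\PA$ proves one of the two properties of such a system exactly when it proves the other. The implication is witnessed by a translation of the system into its domain-free version.

\textbf{The conjecture.} The theorem of \cite{OAI26} establishes the implication for all specifications, including non-functional ones. Its proof constructs candidates along the strongly connected components of a graph of sort profiles, and excludes the remaining configurations by a form of Hurkens' paradox. Our division into components is similar in spirit, but we use none of its results, and neither candidates nor paradoxes. What is new here is the provability in arithmetic and the bounds.

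Among proofs by translation, the closest is \cite{BHS01}, for non-dependent, clean, negatable systems. Mull weakens cleanliness and negatability for non-dependent tiered systems \cite{Mul23b}, and shows how to remove irrelevant rules \cite{Mul23a}. His results cover some systems that are not negatable, so they are incomparable with ours. For the calculus of constructions alone, an arithmetical proof of the implication can be assembled from the dependency-erasing translation into $F^\omega$ \cite{GN91} and the non-dependent results. We know of no earlier one for $\CCw$, or for a general class of systems with essential dependency.

\textbf{Techniques.} Reduction with memory goes back to \cite{Ned73,Klo80}, and the use of CPS to retain erased subterms to \cite{Sor97,Xi97}. Domain-free targets for CPS translations of pure type systems were used in \cite{BHS99}. Giving a variable several translated copies is familiar from parametricity and realisability translations \cite{BL11}. Canonical inhabitants occur in \cite{GN91}, where they come from a polymorphic constant. A negatable system need not be able to type such a constant, which is why we use static types of the form $Z\to Z$.

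\textbf{Future work.} It remains open whether $\PA$ proves the implication for every specification. The hypotheses enter our proof in three ways. Functionality makes labels stable under conversion. The rules $(s_1,s_3,s_3)$ let one binder receive several copies of an argument. Negatability, together with (N2), provides the continuation types and the inhabitants $p_s$. Condition (N1) excludes the corners $\lb P$ and $\lb P2$ of the cube, in which $\Box$ is not negatable. A more serious obstacle is a non-negatable sort that has both products and bound type variables. For such a sort we do not know how to inhabit a variable type while preserving conversion.

\end{document}
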